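\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathbf{i}}

\title{A short proof that a class of Neumaier graphs is infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strictly Neumaier graphs are the edge-regular graphs that have a regular clique but are neither complete nor strongly regular. Abiad, Castryck, De Boeck, Koolen and Zeijlemaker built such graphs from Cayley graphs on $\Z/pq\Z$. They proved that the construction succeeds for infinitely many primes $p$ whenever $q=5$ or $q$ is a product of primes congruent to $1$ modulo $6$. We give a short proof of this theorem, in which the primes are specified by explicit congruences. It needs no tables of Jacobi sums, no point counts on conics, no Hensel lifting and no growth estimates.
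\end{abstract}

\section{Introduction}

An \emph{edge-regular} graph is a non-empty regular graph in which all edges lie in equally many triangles. A clique is \emph{regular} if all vertices outside it have the same number $e>0$ of neighbours in it. Edge-regular graphs that have a regular clique and are not complete are known as \emph{Neumaier graphs}, and as \emph{strictly Neumaier graphs} if they fail to be strongly regular.

Neumaier \cite{neumaier} asked in 1981 whether strictly Neumaier graphs exist. Greaves and Koolen \cite{gk1,gk2} found the first families, and Evans \cite{evans} generalised their method to a procedure that glues edge-regular graphs along cocliques; see also \cite{egkm}. Abiad, Castryck, De Boeck, Koolen and Zeijlemaker \cite{acdkz} applied this procedure to certain Cayley graphs on $\Z/pq\Z$. It works when the number $\lambda$ of triangles on an edge satisfies $\lambda\equiv-2\pmod q$. Their main result \cite[Theorems 4.9, 5.16, 5.20 and 5.25]{acdkz} is that this happens for infinitely many primes $p$ if $q=5$, or if $q$ is a product of primes congruent to $1$ modulo $6$. For the proof they derive a general formula for $\lambda$ and evaluate it, separately for $q=5$, $q=7$ and $q>7$, from the tables of quartic and sextic Jacobi sums in \cite{bew}. For $q>7$ they solve the resulting congruence by counting points on a conic and applying Hensel's lemma. Dirichlet's theorem for Gaussian and Eisenstein integers then supplies the primes, and lower bounds on $\lambda$ exclude strong regularity for large $p$. Recently, Abiad, Castryck, De Boeck, Khramova and van Veluw \cite{acdkv} extended the construction to finite rings. Their tools again include the tables, conics and Hensel's lemma \cite[Sections 2.4 and 2.6]{acdkv}.

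In this note we reprove the main result of \cite{acdkz} for all the above values of $q$ (Theorem \ref{th:main}). We keep the plan of expressing $\lambda$ in terms of a Gaussian or Eisenstein prime $\pi$ of norm $p$, and shorten its execution by two observations. Write $q=\kappa\bar\kappa$ with $\kappa$ and $\bar\kappa$ coprime. First, for $q=5$ and $q=7$ there is no need to compute $\lambda$: Fermat's little theorem gives $\lambda+2\equiv2\pi(2-\bar\pi)\pmod\kappa$ in both cases. Second, the residues of $\pi$ and $\bar\pi$ modulo $\kappa$ can be prescribed independently. For $q>7$ the condition on them is $(\pi-1)(\bar\pi-1)\equiv-36$, and the one pair $(4,-11)$ meets it for every $q$. Only four non-trivial Jacobi sums occur. Each equals $\pm\pi$, and we prove this from the definition.

In Section \ref{sec:family} we verify the construction and show directly that it never gives a strongly regular graph (Theorem \ref{th:construction}). Section \ref{sec:parameters} contains the number theory. The non-existence results of \cite{acdkz} and its remarks on densities are separate from this theorem, and we do not revisit them.

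\section{Preliminaries}

All graphs are finite and simple. We say that a Neumaier graph has parameters $(v,k,\lambda;e,s)$ if it has $v$ vertices, valency $k$ and $\lambda$ triangles on each edge, and contains a clique of size $s$ in which every other vertex has $e$ neighbours. It is \emph{strongly regular} if all pairs of distinct non-adjacent vertices have the same number $\mu$ of common neighbours. In that case double counting gives
\begin{equation}\label{eq:srg}
k(k-\lambda-1)=\mu(v-k-1),
\end{equation}
and every power of the adjacency matrix $A$ is a linear combination of $A$, the identity matrix and the all-ones matrix.

Let $n\in\{4,6\}$, $\zeta=\exp(2\pi\ii/n)$ and $R=\Z[\zeta]$, where $\ii^2=-1$. From here on, the letter $\pi$ denotes a prime element of $R$. We recall some basic facts, see \cite[Chapter 9]{ir}. The ring $R$ is a principal ideal domain, and for $z\neq0$ the quotient $R/zR$ has $z\bar z$ elements. The norm $\pi\bar\pi$ of a prime element is a prime number or the square of one. Every prime number congruent to $1$ modulo $n$ is the product of two conjugate, non-associate prime elements.

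Suppose that $q>1$ is a product of such prime numbers. Picking one of the two factors for each prime divisor of $q$, we can write
\begin{equation}\label{eq:kappa}
q=\kappa\bar\kappa\quad\text{with $\kappa$ and $\bar\kappa$ coprime in $R$}.
\end{equation}
An ordinary integer divisible by $\kappa$ is also divisible by $\bar\kappa$, hence by $q$. So the natural map $\Z/q\Z\to R/\kappa R$ is injective, and therefore an isomorphism. We identify these two rings.

The only deep result that we use is Dirichlet's theorem for $R$, which is also needed in \cite{acdkz,acdkv}.

\begin{theorem}[{see \cite[Theorem VII.13.2]{neukirch}}]\label{th:dirichlet}
If $z,m\in R$ are coprime and $m\neq0$, then the class of $z$ modulo $m$ contains infinitely many prime elements of $R$.
\end{theorem}

\section{The family of strictly Neumaier graphs}\label{sec:family}

In this section $q\geq3$ is an odd integer and $p$ is an odd prime not dividing $q$. We identify $\Z/pq\Z$ with $\F_p\times\Z/q\Z$, and call $\{x\}\times\Z/q\Z$ the \emph{fibre} over $x$. The following is the construction of \cite{acdkz}.

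\begin{definition}\label{def:construction}
Call $a\in(\Z/pq\Z)^*$ \emph{suitable} if it reduces to a generator of $\F_p^*$ and satisfies $a^{(p-1)/2}=-1$. For such an $a$, put $S=\langle a\rangle$ and $\lambda=|S\cap(S+1)|$, and let $\Gamma$ be the Cayley graph on the additive group $\Z/pq\Z$ with connection set $S$.

Suppose that $\lambda+2=tq$ for an integer $t$. Take $t$ disjoint copies of $\Gamma$ and any permutations $\sigma_1,\dots,\sigma_t$ of $\F_p$. For $x\in\F_p$, let $C_x$ be the union over $i=1,\dots,t$ of the fibre over $\sigma_i(x)$ in the $i$-th copy. The graph $F$ is obtained by turning every $C_x$ into a clique.
\end{definition}

A suitable $a$ has order $p-1$, so $S$ projects bijectively onto $\F_p^*$. Hence
\[
S=\{(x,\xi(x))\mid x\in\F_p^*\}
\]
for a homomorphism $\xi:\F_p^*\to(\Z/q\Z)^*$ with $\xi(-1)=-1$. Conversely, every such $\xi$ comes from a suitable element, namely $a=(g,\xi(g))$ with $g$ a generator of $\F_p^*$. In these terms,
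\begin{equation}\label{eq:lambda}
\lambda=\bigl|\{c\in\F_p\setminus\{0,1\}\mid \xi(c)+\xi(1-c)+\xi(-1)=0\}\bigr|.
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 4.9]{acdkz}}]\label{th:construction}
If $a$ is suitable and $\lambda+2=tq$, then $F$ is a strictly Neumaier graph with parameters $(tpq,\,p+\lambda,\,\lambda;\,1,\,\lambda+2)$.
\end{theorem}
\begin{proof}
The maps $w\mapsto sw+b$, with $s\in S$ and $b\in\Z/pq\Z$, are automorphisms of $\Gamma$ and act transitively on its edges. So each edge of $\Gamma$ lies in $\lambda$ triangles. A vertex $(x,u)$ of $\Gamma$ has no neighbour in its own fibre, and exactly one in the fibre over $y\neq x$, namely $(y,u+\xi(y-x))$.

Thus $F$ is partitioned into $p$ cliques $C_x$ of size $\lambda+2$, and a vertex outside $C_x$ has exactly one neighbour in $C_x$. In particular, $F$ has valency $p+\lambda$ and is not complete, and a triangle with two vertices in $C_x$ is contained in $C_x$. So an edge inside some $C_x$ lies in $\lambda$ triangles, and any other edge lies only in the $\lambda$ triangles of its copy of $\Gamma$. Hence $F$ is a Neumaier graph with the stated parameters. Assume that it is strongly regular.

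If $t\geq2$, take two vertices in different copies and in different cliques $C_x$ and $C_y$. They are non-adjacent, and have one common neighbour in $C_x$, one in $C_y$ and no others. So $\mu=2$, and \eqref{eq:srg} reads $(p+\lambda)(p-1)=2(p-1)(\lambda+1)$. This gives $p=\lambda+2=tq$, which is impossible.

If $t=1$, then $F$ is the Cayley graph with connection set $D=S\cup\{(0,u)\mid u\neq0\}$. Its adjacency matrix is $A=\sum_{d\in D}T_d$, where $T_d$ is the permutation matrix of the translation by $d$. These matrices commute, so $A^p\equiv\sum_{d\in D}T_{pd}\pmod p$. By strong regularity, $A^p$ has the same entry on all edges. Hence the number of $d\in D$ with $pd=w$ is the same modulo $p$ for all $w\in D$. For $w=(1,1)$ this number is $0$. For $w=(0,p)$ it is the number of $x\in\F_p$ with $(x,1)\in D$. That lies strictly between $0$ and $p$, since $x=0$ is counted and $x=-1$ is not. This is a contradiction.
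\end{proof}

\begin{remark}
The gluing argument is that of \cite{evans,egkm}, and strictness for $t\geq2$ is proved in \cite{acdkz,egkm}. For $t=1$ we used the idea behind Schur's multiplier theorem. This case can also be deduced from the classification of strongly regular circulant graphs, see \cite[Section 4.2]{jazaeri}. Unless $q$ is prime and $\xi$ is surjective, it is covered by \cite[Theorem 3.1]{acdkv} as well.
\end{remark}

\section{Choice of the parameters}\label{sec:parameters}

It remains to find, for a given $q$, infinitely many primes $p$ that admit a $\xi$ with $q\mid\lambda+2$. Throughout this section $\pi$ is a prime element of $R$ such that
\begin{equation}\label{eq:pi}
\pi\equiv3+2\ii\pmod 4\quad\text{if }n=4,\qquad\qquad \pi\equiv1+6\zeta\pmod{12}\quad\text{if }n=6.
\end{equation}
Its norm $p=\pi\bar\pi$ is congruent to $5$ modulo $8$ or to $7$ modulo $12$, respectively. So $p$ is not a square, and is therefore a prime number. Moreover, $(p-1)/n$ is an odd integer. Hence there is a character $\chi:\F_p^*\to\langle\zeta\rangle$ of order $n$, and every such character has $\chi(-1)=-1$.

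\subsection{Four Jacobi sums}

We write Jacobi sums in the symmetric form used by Weil \cite{weil}. Let $L$ be the set of projective points $(x:y:z)$ over $\F_p$ with $x+y+z=0$ and $xyz\neq0$. These are the $p-2$ points $(c:1-c:-1)$ with $c\neq0,1$. We abbreviate $\chi(x),\chi(y),\chi(z)$ to $X,Y,Z$. For $i,j,k\in\Z/n\Z$ with $i+j+k=0$, put
\[
K_{ijk}=\sum_{L}X^iY^jZ^k=(-1)^k\sum_{c\neq0,1}\chi^i(c)\chi^j(1-c).
\]
The first expression shows that $K_{ijk}$ does not depend on the order of the indices. For $i\neq0$ we have $\sum_{c\neq0,1}\chi^i(c)=-1$, so the second expression gives
\begin{equation}\label{eq:trivial}
K_{000}=p-2,\qquad K_{i,0,-i}=-(-1)^i\quad(i\neq0).
\end{equation}
The next two lemmas are classical, see \cite[Chapters 2 and 3]{bew} and \cite[Chapters 8 and 9]{ir}. We include the proofs, so that nothing has to be read from a table.

\begin{lemma}\label{lem:jacobi}
Let $i,j,k\in\Z/n\Z$ be non-zero with sum zero. Then
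\begin{enumerate}[label=(\roman*)]
\item $|K_{ijk}|^2=p$,
\item $(-1)^{k+1}K_{ijk}\equiv p\pmod{(1-\zeta^i)(1-\zeta^j)}$,
\item $\chi(4)K_{114}=K_{123}=-\chi(4)^2K_{222}$ if $n=6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $|K_{ijk}|^2=\sum_{c,d\neq0,1}\chi^i(u)\chi^j(w)$, where $u=c/d$ and $w=(1-c)/(1-d)$. The terms with $c=d$ contribute $p-2$. The map $(c,d)\mapsto(u,w)$ permutes the ordered pairs of distinct elements of $\F_p\setminus\{0,1\}$, since $d=(1-w)/(u-w)$ and $c=ud$. So the other terms contribute
\[
\sum_{u\neq0,1}\chi^i(u)\sum_{w\neq0,1}\chi^j(w)-\sum_{u\neq0,1}\chi^{i+j}(u)=2.
\]

(ii) Every term of $\sum_{c\neq0,1}(1-\chi^i(c))(1-\chi^j(1-c))$ is divisible by $(1-\zeta^i)(1-\zeta^j)$, and the sum equals $p+(-1)^kK_{ijk}$.

(iii) Here $\chi^3$ is the quadratic character, and we set $\chi^3(0)=0$. The equation $4c(1-c)=d$ is equivalent to $(2c-1)^2=1-d$, so it has $1+\chi^3(1-d)$ solutions. Hence
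\[
\chi(4)^h\sum_{c\neq0,1}\chi^h(c)\chi^h(1-c)=\sum_{d\neq0,1}\chi^h(d)\chi^3(1-d)
\]
for $h=1,2$. That is, $\chi(4)K_{114}=K_{132}$ and $\chi(4)^2K_{222}=-K_{231}$.
\end{proof}

\begin{lemma}\label{lem:values}
After replacing $\chi$ by $\bar\chi$ if necessary, we have
\[
K_{112}=\pi\quad\text{if }n=4,\qquad\qquad K_{114}=K_{123}=-K_{222}=\pi\quad\text{if }n=6.
\]
\end{lemma}
\begin{proof}
Put $(K,m)=(K_{121},2-2\ii)$ if $n=4$, and $(K,m)=(-K_{222},3)$ if $n=6$. By Lemma \ref{lem:jacobi}(i) we have $K\bar K=\pi\bar\pi$. So, conjugating $\chi$ if necessary, $K=\varepsilon\pi$ for a unit $\varepsilon$. Modulo $m$ we have $K\equiv p\equiv1$ by Lemma \ref{lem:jacobi}(ii), and $\pi\equiv1$ by \eqref{eq:pi}. Thus $m\mid\varepsilon-1$, and $|\varepsilon-1|\leq2<|m|$ forces $\varepsilon=1$.

For $n=6$, Lemma \ref{lem:jacobi}(iii) now gives $K_{132}=\chi(4)^2\pi$, while Lemma \ref{lem:jacobi}(ii) gives $K_{132}\equiv1\pmod2$. As $\pi\equiv1\pmod 2$, we get $2\mid\chi(4)^2-1$. But $\chi(4)=\chi(2)^2$ is a cube root of unity, and distinct cube roots of unity are at distance $\sqrt3<2$. So $\chi(4)=1$, and Lemma \ref{lem:jacobi}(iii) finishes the proof.
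\end{proof}

\subsection{Two formulas for \texorpdfstring{$|S\cap(S+1)|$}{|S cap (S+1)|}}

Let $q=\kappa\bar\kappa$ be as in \eqref{eq:kappa}, with $p\nmid q$. Take $\chi$ as in Lemma \ref{lem:values}, and let $\xi:\F_p^*\to(\Z/q\Z)^*$ be its reduction modulo $\kappa$. Since $\xi(-1)=-1$, it comes from a suitable $a$. By \eqref{eq:lambda}, the corresponding number $\lambda=|S\cap(S+1)|$ counts the points of $L$ at which $\kappa$ divides $X+Y+Z$.

\begin{theorem}\label{th:formulas}
With this choice of $a$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $(n,q)=(4,5)$ or $(n,q)=(6,7)$, then $\lambda+2\equiv2\pi(2-\bar\pi)\pmod\kappa$.
\item If $n=6$ and $q>7$, then $18\lambda=(\pi-1)(\bar\pi-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The ring $R/\kappa R$ is a field with $n+1$ elements. By Fermat's little theorem,
\[
\lambda\equiv\sum_L\bigl(1-(X+Y+Z)^n\bigr)\pmod\kappa.
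\]
Expand the power, and group the monomials according to whether they involve one, two or three of the variables. By \eqref{eq:trivial} and Lemma \ref{lem:values},
\[
\sum_L(X+Y+Z)^n=3(p-2)-3\sum_{i=1}^{n-1}\binom ni(-1)^i+M\pi=3p+M\pi,
\]
where the multinomial coefficients give $M=3\cdot12=36$ for $n=4$, and $M=3\cdot30+6\cdot60-90=360$ for $n=6$. In both cases $M\equiv-4\pmod q$. Since $|L|=p-2$, we find $\lambda+2\equiv4\pi-2p=2\pi(2-\bar\pi)\pmod\kappa$.

(ii) Now $q\geq13$, so $|\kappa|>3$, and $\kappa$ divides $X+Y+Z$ only if $X+Y+Z=0$. Three points of the unit circle sum to zero precisely when they form an equilateral triangle. With $\omega=\zeta^2$, this means that $(X/Z,Y/Z)$ is $(\omega,\omega^{-1})$ or $(\omega^{-1},\omega)$. For a sixth root of unity $W$, the sum $\sum_{i=0}^5W^i$ is $6$ if $W=1$ and $0$ otherwise. Therefore
\[
36\lambda=\sum_{i+j+k=0}(\omega^{i-j}+\omega^{j-i})K_{ijk},
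\]
with indices in $\Z/6\Z$. The coefficient of $K_{ijk}$ is $2$ if $i\equiv j\equiv k\pmod3$, and $-1$ otherwise. The sixteen triples containing a zero contribute
\[
2K_{000}+6K_{033}-6K_{015}-6K_{024}=2(p-2)+6-6+6=2p+2.
\]
The ten triples of positive integers with sum $6$ contribute $6K_{114}-6K_{123}+2K_{222}=-2\pi$. The remaining ten are their negatives, and contribute $-2\bar\pi$. So $36\lambda=2(p+1-\pi-\bar\pi)=2(\pi-1)(\bar\pi-1)$.
\end{proof}

\begin{remark}
Counting zeros with Fermat's little theorem, as in (i), is the device from the proof of the Chevalley--Warning theorem. Formula (ii) is known. It is the first of three cases obtained in \cite[Example 5.12]{acdkz}, and \cite[Lemma 2.5]{acdkv} states it as a norm. In both places it is derived from the evaluations in \cite{bew}.
\end{remark}

\subsection{The infinite families}

We can now prove the main result of \cite{acdkz}, for all values of $q$ at once.

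\begin{theorem}\label{th:main}
Let $q=5$, or let $q>1$ be an integer all of whose prime divisors are congruent to $1$ modulo $6$. Then for infinitely many primes $p$ there is an $a\in(\Z/pq\Z)^*$ such that $a$ reduces to a generator of $\F_p^*$, $a^{(p-1)/2}=-1$, and $S=\langle a\rangle$ satisfies
\[
\lambda=|S\cap(S+1)|\equiv-2\pmod q.
\]
For each of these primes, Definition \ref{def:construction} yields a strictly Neumaier graph with parameters $(p(\lambda+2),\,p+\lambda,\,\lambda;\,1,\,\lambda+2)$. In particular, every such $q$ gives infinitely many strictly Neumaier graphs.
\end{theorem}
\begin{proof}
Take $n=4$ if $q=5$ and $n=6$ otherwise, and write $q=\kappa\bar\kappa$ as in \eqref{eq:kappa}. Put $r=2$ if $q\leq7$ and $r=-11$ if $q>7$. In addition to \eqref{eq:pi}, we require that
\[
\pi\equiv4\pmod\kappa,\qquad\pi\equiv r\pmod{\bar\kappa}.
\]
None of $2$, $3$ and $11$ divides $q$. So the three moduli are pairwise coprime, and each prescribed residue is invertible. By the Chinese remainder theorem and Theorem \ref{th:dirichlet}, infinitely many prime elements $\pi$ satisfy all three congruences. Only finitely many elements of $R$ have a given norm, so we obtain infinitely many primes $p=\pi\bar\pi$ not dividing $q$.

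Conjugating the last congruence gives $\bar\pi\equiv r\pmod\kappa$. Choose $a$ as in Theorem \ref{th:formulas}. Modulo $\kappa$ we then have
\[
\lambda+2\equiv2\cdot4\cdot(2-2)=0\quad\text{if }q\leq7,\qquad\qquad 18(\lambda+2)\equiv3\cdot(-12)+36=0\quad\text{if }q>7.
\]
Since $R/\kappa R=\Z/q\Z$ and $\gcd(18,q)=1$, it follows that $q\mid\lambda+2$. The statements about the graphs follow from Theorem \ref{th:construction}.
\end{proof}

\begin{remark}
The conic of \cite[Lemma 5.24]{acdkz} is $(z+1)(\bar z+1)\equiv-36\pmod q$, written out in the coordinates of $z$ with respect to the basis $1,\zeta$. If the residues of $-z$ and $-\bar z$ modulo $\kappa$ are used as coordinates instead, it becomes the hyperbola $(u-1)(w-1)=-36$. This has the integer point $(4,-11)$, which explains why no point counting or lifting is needed.
\end{remark}

\begin{example}
The congruences in the proof of Theorem \ref{th:main} hold in the following cases.
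\begin{center}
\begin{tabular}{c|c|c|c}
$q$ & $\kappa$ & $\pi$ & $p$\\\hline
$5$ & $2-\ii$ & $3-2\ii$ & $13$\\
$7$ & $2+\zeta$ & $13-6\zeta$ & $127$\\
$13$ & $3+\zeta$ & $-47-30\zeta$ & $4519$
\end{tabular}
\end{center}
The first two pairs $(q,p)$ appear in \cite[Table 2]{acdkz}, with $\lambda=3$ and $\lambda=12$. For the third, Theorem \ref{th:formulas}(ii) gives $\lambda=4644/18=258=20\cdot13-2$, and we obtain strictly Neumaier graphs with parameters $(1174940,4777,258;1,260)$.
\end{example}

\end{document}
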